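\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\newcommand{\TK}{\mathsf{T}K}

\title{Subdivisions of cliques in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average degree needed to force a subdivision of $K_t$ is conjectured to be $(\frac{9}{64}+o(1))t^2$, the lower bound coming from random bipartite graphs. In 2006, K\"uhn and Osthus proved that this value is correct for bipartite graphs if average degree is replaced by connectivity. We remove the connectivity assumption at the cost of a factor $28/27$: every triangle-free graph with average degree at least $(\frac{7}{48}+o(1))t^2$ contains a subdivision of $K_t$. The same holds if any fixed $3$-chromatic graph is forbidden. In each of these classes, this determines to within two per cent the order of the clique subdivision guaranteed by a given large average degree. The main new tool is an inequality, proved by ordering the vertices at random, which limits the number of edges whose ends are poorly connected.
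\end{abstract}

\section{Introduction}

A \emph{subdivision} of the complete graph $K_t$, written $\TK_t$, consists of $t$ \emph{branch vertices} together with internally vertex-disjoint paths joining each pair of them, none of which passes through a third branch vertex. Let $d(t)$ be the least number such that every graph with average degree greater than $d(t)$ contains a $\TK_t$. Mader \cite{Mader} showed in 1967 that $d(t)$ is finite. He and, independently, Erd\H{o}s and Hajnal \cite{EH} conjectured that it is $O(t^2)$, and this was proved by Bollob\'as and Thomason \cite{BT} and by Koml\'os and Szemer\'edi \cite{KS1,KS2}.

The leading constant is not known. Complete bipartite graphs give $d(t)\ge(\frac18+o(1))t^2$, as noted by Jung \cite{Jung}, and {\L}uczak (see \cite{KS2}) observed that random bipartite graphs of density $3/4$ give $d(t)\ge(\frac9{64}+o(1))t^2$. In the other direction, Koml\'os and Szemer\'edi obtained the constant $1/2$, which K\"uhn and Osthus \cite{KO} lowered to $10/23$. The following is Conjecture 2.2 in the survey of Montgomery \cite{Mont}.

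\begin{conjecture}[\cite{Mont}]\label{conj}
$d(t)=(\frac{9}{64}+o(1))t^2$.
\end{conjecture}

The best evidence for it is a theorem of K\"uhn and Osthus \cite{KO}, by which every bipartite graph with \emph{connectivity} at least $(\frac9{64}+o(1))t^2$ contains a $\TK_t$. This does not transfer to average degree without a large loss, because passing to a highly connected subgraph costs a substantial constant factor.

Much work has gone into the same problem for graphs with a forbidden subgraph $F$. Let $d_F(t)$ be the analogue of $d(t)$ for $F$-free graphs. If $F$ is bipartite, then the order of magnitude drops. Following Balogh, Liu and Sharifzadeh \cite{BLS}, Liu and Montgomery \cite{LM} proved that $d_F(t)=O(t^{2-2/s})$ for $F=K_{s,s'}$ with $s'\ge s\ge2$, and in particular that $d_{C_4}(t)$ is linear. Luan, Tang, Wang and Yang \cite{LTWY} showed that the quadratic bound for general graphs and the linear bound for $C_4$-free graphs survive when all paths are required to have equal length. If $F$ is not bipartite, then {\L}uczak's graphs are $F$-free, so the order of magnitude stays quadratic and the question is again the constant. We come close to answering it for every $3$-chromatic $F$.

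\begin{theorem}\label{thm:main}
For every graph $F$ with $\chi(F)=3$ and every $\ep>0$, the following holds for sufficiently large $t$. Every $F$-free graph with average degree at least $(\frac7{48}+\ep)t^2$ contains a $\TK_t$. Consequently,
\[
\left(\frac{27}{192}-o(1)\right)t^2\le d_F(t)\le\left(\frac{28}{192}+o(1)\right)t^2.
\]
\end{theorem}

Here $27/192=9/64$ is {\L}uczak's bound. Put differently, a triangle-free graph of large average degree $d$ contains a subdivided clique of order at least $2.618\sqrt d$, and this fails for every constant above $8/3=2.666\ldots$, even in bipartite graphs. As every graph has a bipartite subgraph with at least half of its edges, we also get $d(t)\le(\frac7{24}+o(1))t^2$.

Theorem \ref{thm:main} falls short of Conjecture \ref{conj} in two respects. It leaves a factor $28/27$, and the near-optimal constant is proved only when a $3$-chromatic graph is forbidden.

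The framework of the proof comes from \cite{KS2,KO}: pass to a dense subgraph, apply the regularity lemma, and place the branch vertices in two adjacent clusters. The difficulty is that the non-adjacent pairs of branch vertices need many disjoint paths between the neighbourhoods of these clusters. This is where K\"uhn and Osthus use connectivity. Theorems of Mader \cite{Mader2} and of Nagamochi and Ibaraki \cite{NI} supply some edges with well-connected ends, but we need such an edge which also has high density and ends of large degree. Our new ingredient, Lemma \ref{lem:count}, shows that poorly connected edges are rare enough to be absorbed in an averaging argument over all edges.

Section \ref{sec:prelim} collects the tools we quote and derives Theorem \ref{thm:main} from two lemmas. The first of these (Lemma \ref{lem:weighted}) is proved in Section \ref{sec:weighted}. Section \ref{sec:tools} proves the second (Lemma \ref{lem:embed}) and a numerical inequality used in Section \ref{sec:weighted}.

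\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|G|$, $d(G)$ and $\delta(G)$ for the order, average degree and minimum degree of a graph $G$. The neighbourhood and degree of a vertex $x$ are $N(x)$ and $d_x$; these symbols will refer to the graph called $R$. For disjoint vertex sets $A$ and $B$, an \emph{$A$--$B$ path} has one end in $A$, the other in $B$, and no further vertex in $A\cup B$.

If $xy$ is an edge of a triangle-free graph $R$, then $N(x)$ and $N(y)$ are disjoint. Let $k(xy)$ be the maximum number of vertex-disjoint $N(x)$--$N(y)$ paths in $R$. These paths may use $x$ and $y$. The edge $yx$ is itself such a path, so $k(xy)\ge1$.

Throughout, we set
\[
c=\frac7{48},\qquad \lambda=\frac1{1050},\qquad f_q(\tau)=\frac{\tau^2}{2}+q\tau(1-\tau)\quad\text{for }q,\tau\in[0,1].
\]

\subsection{Dense subgraphs and regularity}

Sublinear expanders enter only through the following theorem of Koml\'os and Szemer\'edi, which is also the starting point of \cite{KO}.

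\begin{theorem}[\cite{KS2}, see also \cite{KO}]\label{thm:KS}
For every $\ep>0$ there is $\gamma>0$ such that every graph of sufficiently large average degree $d$ contains either a subdivided clique of order at least $3\sqrt d$, or a subgraph $H$ with $d(H)\ge d/(1+\ep)$ and $d(H)\ge\gamma|H|$.
\end{theorem}

The \emph{density} of a pair $(A,B)$ of disjoint vertex sets is $e(A,B)/(|A||B|)$. The pair is \emph{$\eta$-regular} if, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\eta|A|$ and $|B'|\ge\eta|B|$, the densities of $(A',B')$ and $(A,B)$ differ by less than $\eta$. We use Szemer\'edi's regularity lemma and the standard embedding lemma in the following forms.

\begin{lemma}[see \cite{KSim}]\label{lem:reg}
{\rm(i)} For every $\eta>0$ there is $M_1$ such that every sufficiently large $n$-vertex graph has a vertex partition $V_0,V_1,\dots,V_M$ with $1/\eta\le M\le M_1$, $|V_0|\le\eta n$ and $|V_1|=\dots=|V_M|$, in which all but at most $\eta M^2$ pairs $(V_i,V_j)$, $1\le i<j\le M$, are $\eta$-regular.\\
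{\rm(ii)} For every $\beta>0$ and every graph $F$ with $\chi(F)\le3$ there is $\eta>0$ such that any three sufficiently large disjoint sets of equal size, each two of which form an $\eta$-regular pair of density at least $\beta$, contain a copy of $F$.
\end{lemma}

\subsection{Main results}

Suppose that $\tau t$ branch vertices lie in a cluster $x$ and $(1-\tau)t$ in an adjacent cluster $y$, and that the density between the clusters is $1-q$. About $q\tau(1-\tau)t^2$ pairs across are non-adjacent, and each needs a path from $N(x)$ to $N(y)$. Each pair inside $x$ needs one more vertex from the clusters in $N(x)$, and similarly for $y$. This suggests the following definition, in which $\mu$ stands for the size of a cluster divided by $t^2$.

\begin{defn}[Feasible edge]\label{def:feasible}
Let $R$ be a triangle-free graph with edge weights $p_{xy}\in[0,1]$, and let $\mu>0$. An edge $xy$ is \emph{$\mu$-feasible} if, with $q=1-p_{xy}$, some $\tau\in[0,1]$ satisfies
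\[
f_q(\tau)\le\mu d_x,\qquad f_q(1-\tau)\le\mu d_y,\qquad q\tau(1-\tau)\le\mu k(xy).
\]
\end{defn}

The first lemma finds a feasible edge, and the second turns it into a subdivision.

\begin{lemma}\label{lem:weighted}
Let $R$ be a triangle-free graph with edge weights $p_{xy}\in[0,1]$, and let $\mu>0$. If $\mu\delta(R)\ge c/2$ and $2\mu\sum_{xy\in E(R)}p_{xy}>c|R|$, then $R$ has a $\mu$-feasible edge.
\end{lemma}

\begin{lemma}\label{lem:embed}
For all $\xi,\beta\in(0,1/10)$ there is $\eta>0$ such that, for every $M_1$, the following holds for sufficiently large $t$. Let $R$ be a triangle-free graph with $|R|\le M_1$, and let $V_w$, $w\in V(R)$, be disjoint vertex sets of size $L$ in a graph $H$, where $\delta(R)L\ge t^2/14$. Suppose that $(V_w,V_{w'})$ is $\eta$-regular with density $p_{ww'}\ge\beta$ for each $ww'\in E(R)$. If $R$ has a $\mu$-feasible edge for $\mu=(1-6\xi)L/t^2$, then $H$ contains a $\TK_t$.
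\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\ep<1$. Let $G$ be $F$-free with $d(G)\ge(c+\ep)t^2$, and apply Theorem \ref{thm:KS} with $\ep/4$. Since $3\sqrt c>1$, we are done unless $G$ has a subgraph $H$ with $d(H)\ge(c+\ep/2)t^2$ and $d(H)\ge\gamma|H|$. Increasing $t$ if necessary, we may also assume $d(H)\le t^2$. Thus $n:=|H|\le t^2/\gamma$.

Choose $\xi$ and $\beta$ small in terms of $\ep$ and $\gamma$. Then choose $\eta\le\beta/10$ small enough for Lemma \ref{lem:reg}(ii) and Lemma \ref{lem:embed}, and apply Lemma \ref{lem:reg}(i) to $H$. Let $L=|V_1|$. Define $R$ on $\{1,\dots,M\}$ by joining $x$ and $y$ when $(V_x,V_y)$ is $\eta$-regular with density $p_{xy}\ge\beta$. As $H$ is $F$-free, $R$ is triangle-free.

At most $(5\eta/2+\beta/2)n^2\le\beta n^2$ edges of $H$ lie outside the pairs represented in $R$. Hence
\[
2L^2\sum_{xy\in E(R)}p_{xy}\ge\left(c+\frac\ep2-\frac{2\beta}\gamma\right)t^2n\ge\left(c+\frac\ep4\right)t^2ML.
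\]
For $\mu=(1-6\xi)L/t^2$ this gives $2\mu\sum p_{xy}>c|R|$. The last inequality is preserved when we delete a vertex $w$ with $\mu d_w<c/2$. After repeating this as long as possible, we are left with a non-empty graph, still called $R$, with $\mu\delta(R)\ge c/2$. In particular $\delta(R)L\ge t^2/14$. By Lemma \ref{lem:weighted}, $R$ has a $\mu$-feasible edge, and Lemma \ref{lem:embed} gives a $\TK_t$.
\end{proof}

\section{Proof of Lemma \ref{lem:weighted}}\label{sec:weighted}

\subsection{Counting poorly connected edges}

We add the vertices of $R$ one at a time in random order, as in the usual proof of the Caro--Wei bound on the independence number (see \cite{AS}). Components cannot be merged more often than they are created, and an edge with poorly connected ends has a good chance of merging two of them.

\begin{lemma}\label{lem:count}
Let $R$ be a triangle-free graph without isolated vertices. There are real numbers $g(xy)$, $xy\in E(R)$, with $\sum_{xy\in E(R)}g(xy)\le0$, such that the following hold for every edge $xy$.
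\begin{itemize}
\item[$\mathbf{A1}$] $\displaystyle g(xy)\ge-\frac1{d_xd_y}$.
\item[$\mathbf{A2}$] If $k=k(xy)<\min\{d_x,d_y\}$, then
$\displaystyle g(xy)\ge\frac2{k^2}-\frac1{kd_x}-\frac1{kd_y}-\frac1{d_x^2}-\frac1{d_y^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Order $V(R)$ uniformly at random. For a vertex $y$, let $R_y$ be the subgraph induced by the vertices preceding $y$, and let $j(y)$ be the number of components of $R_y$ that contain a neighbour of $y$. Adding $y$ changes the number of components by $1-j(y)$, so $\sum_y(1-j(y))\ge0$.

Call an ordered pair $(x,y)$ of adjacent vertices \emph{merging} if
\begin{itemize}
\item $x$ precedes $y$,
\item $x$ is the earliest neighbour of $y$ in its component of $R_y$, and
\item $x$ is not the earliest neighbour of $y$ in $R$.
\end{itemize}
For each $y$ there are exactly $\max\{j(y)-1,0\}$ merging pairs $(x,y)$. So the number of merging pairs is at most the number of vertices $y$ with $j(y)=0$. Let $\pi(x,y)$ be the probability that $(x,y)$ is merging. Since $j(y)=0$ has probability $1/(d_y+1)$, taking expectations gives
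\[
\sum_{xy\in E(R)}\bigl(\pi(x,y)+\pi(y,x)\bigr)\le\sum_{y}\frac1{d_y+1}
=\sum_{xy\in E(R)}\left(\frac1{d_x(d_x+1)}+\frac1{d_y(d_y+1)}\right).
\]
Therefore the numbers
\[
g(xy)=\pi(x,y)+\pi(y,x)-\frac1{d_x(d_x+1)}-\frac1{d_y(d_y+1)}
\]
have non-positive sum.

\begin{claim}\label{claim:prob}
If $S\subseteq V(R)$ contains $x$ and $y$ and meets every $N(x)$--$N(y)$ path, then
\[
\pi(x,y)\ge\frac1{|S|-1}\left(\frac1{|S|}-\frac1{|S\cup N(y)|}\right).
\]
\end{claim}

\begin{proof}
The right-hand side is the probability that $x$ is first in $S$, $y$ is second in $S$, and $x$ is not first in $S\cup N(y)$. Suppose this happens. Then some neighbour of $y$ precedes $x$. If such a neighbour were joined to $x$ by a path in $R_y$, then this path with $x$ removed would contain an $N(x)$--$N(y)$ path. That path would avoid $S$, because $x$ is the only vertex of $S$ in $R_y$. This is impossible, so $(x,y)$ is merging.
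\end{proof}

For $\mathbf{A1}$, take $S=N(x)\cup\{x\}$. As $R$ is triangle-free, $|S\cup N(y)|=d_x+d_y$, and so
\[
\pi(x,y)\ge\frac1{d_x(d_x+1)}-\frac1{d_x(d_x+d_y)}.
\]
Adding the same inequality with $x$ and $y$ exchanged gives $\mathbf{A1}$.

For $\mathbf{A2}$, Menger's theorem gives a set $S$ of size $k$ that meets every $N(x)$--$N(y)$ path. As $k<d_x$, there is a vertex $w\in N(x)\setminus S$. Since $x\in N(y)$, the edge $wx$ is an $N(x)$--$N(y)$ path, and hence $x\in S$. In the same way $y\in S$. By Claim \ref{claim:prob},
\[
\pi(x,y)\ge\frac1k\left(\frac1k-\frac1{d_y}\right)\qquad\text{and}\qquad\pi(y,x)\ge\frac1k\left(\frac1k-\frac1{d_x}\right),
\]
and $\mathbf{A2}$ follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:weighted}}

An edge can fail to be feasible because its ends have too few neighbours, or because they are poorly connected. The next lemma, proved in Section \ref{subsec:numerical}, bounds the weight of the edge in each case. The two bounds match $\mathbf{A1}$ and $\mathbf{A2}$.

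\begin{lemma}\label{lem:numerical}
Let $q\in[0,1]$, $a\ge b\ge c/2$ and $\kappa>0$. Suppose that no $\tau\in[0,1]$ satisfies $f_q(\tau)\le a$, $f_q(1-\tau)\le b$ and $q\tau(1-\tau)\le\kappa$. Then one of the following holds.
\begin{itemize}
\item[$\mathbf{B1}$] $\displaystyle 1-q\le\frac c2\left(\frac1a+\frac1b\right)-\frac\lambda{ab}$.
\item[$\mathbf{B2}$] $\kappa<b$ and $\displaystyle 1-q\le\frac c2\left(\frac1a+\frac1b\right)+\lambda\left(\frac2{\kappa^2}-\frac1{\kappa a}-\frac1{\kappa b}-\frac1{a^2}-\frac1{b^2}\right)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Suppose that no edge is $\mu$-feasible, and take $g$ from Lemma \ref{lem:count}. For an edge $xy$ with $d_x\ge d_y$, apply Lemma \ref{lem:numerical} with
\[
(q,a,b,\kappa)=(1-p_{xy},\ \mu d_x,\ \mu d_y,\ \mu k(xy)).
\]
Combining $\mathbf{B1}$ with $\mathbf{A1}$, or $\mathbf{B2}$ with $\mathbf{A2}$, we obtain in either case
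\[
p_{xy}\le\frac c{2\mu}\left(\frac1{d_x}+\frac1{d_y}\right)+\frac\lambda{\mu^2}\,g(xy).
\]
Now sum over all edges. Since $\sum_{xy}(1/d_x+1/d_y)=|R|$ and $\sum_{xy}g(xy)\le0$, we get $2\mu\sum_{xy}p_{xy}\le c|R|$, a contradiction.
\end{proof}

\section{Proof of main tools}\label{sec:tools}

\subsection{Embedding the subdivision}

We choose slightly more than $t$ branch vertices at random and join them in three steps. In each step we take a maximal family of paths, and show that it misses few pairs.

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Set $\zeta=\beta\xi/1000$, $\eta=\beta^2\zeta^3/100$ and $s=(1+\xi)t$. Let $xy$ be a $\mu$-feasible edge, let $q$ and $\tau$ be as in Definition \ref{def:feasible}, and write $k=k(xy)$. We call the sets $V_w$ \emph{clusters}. Note that $L\ge t^2/(14M_1)$.

\begin{claim}\label{claim:branch}
There are sets $X\subseteq V_x$ and $Y\subseteq V_y$ with the following properties.
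\begin{itemize}
\item[$\mathbf{C1}$] $\bigl||X|-\tau s\bigr|\le t^{3/4}$ and $\bigl||Y|-(1-\tau)s\bigr|\le t^{3/4}$.
\item[$\mathbf{C2}$] The number $Q$ of non-adjacent pairs in $X\times Y$ is at most $q\tau(1-\tau)s^2+t^{7/4}$.
\item[$\mathbf{C3}$] If $w\in N(x)$ and $U\subseteq V_w$ has size at least $\zeta L$, then all but at most $\zeta t$ vertices of $X$ have at least $\beta|U|/2$ neighbours in $U$. The same holds for $Y$ and $w\in N(y)$.
\end{itemize}
\end{claim}

\begin{proof}
Put each vertex of $V_x$ into $X$ with probability $\tau s/L$, and each vertex of $V_y$ into $Y$ with probability $(1-\tau)s/L$, all independently. The sizes of $X$ and $Y$ have variance $O(t)$. A sum of fixed weights from $[0,1]$ over the pairs of selected vertices has variance $O(t^3)$, so by Chebyshev's inequality it is within $t^{7/4}$ of its mean with probability $1-o(1)$. In particular $\mathbf{C1}$ and $\mathbf{C2}$ hold with probability $1-o(1)$.

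Fix $w\in N(x)$ and write $\rho=p_{xw}$. For $u\in V_x$, let $\phi_u\in\mathbb R^{V_w}$ be the indicator vector of the neighbours of $u$ in $V_w$, minus the constant $\rho$. By regularity, $|e(A,B)-\rho|A||B||\le\eta L^2$ for all $A\subseteq V_x$ and $B\subseteq V_w$. It follows that $|\sum_{u'\in A}\langle\phi_u,\phi_{u'}\rangle|\le2\eta L^2$ for all $u\in V_x$ and $A\subseteq V_x$. Separating positive and negative terms gives $\sum_{u'\in V_x}|\langle\phi_u,\phi_{u'}\rangle|\le4\eta L^2$. Each term is at most $L$, and $s\le2t$. So, with probability $1-o(1)$,
\begin{equation}\label{eq:inner}
\sum_{u,u'\in X}|\langle\phi_u,\phi_{u'}\rangle|\le20\eta t^2L.
\end{equation}
Since $|R|\le M_1$, we can choose $X$ and $Y$ so that $\mathbf{C1}$, $\mathbf{C2}$ and \eqref{eq:inner} hold for every $w\in N(x)$, together with the analogous inequalities for $Y$.

Given $U$ as in $\mathbf{C3}$, let $X'$ be the set of vertices of $X$ with fewer than $\beta|U|/2$ neighbours in $U$. By the Cauchy--Schwarz inequality and \eqref{eq:inner},
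\[
\frac\beta2|X'||U|\le\Bigl|\Bigl\langle\sum_{u\in X'}\phi_u,\mathbf 1_U\Bigr\rangle\Bigr|\le\sqrt{20\eta t^2L|U|}.
\]
Hence $|X'|\le(2t/\beta)\sqrt{20\eta/\zeta}\le\zeta t$. The argument for $Y$ is the same.
\end{proof}

We have $\mu s^2\le(1-4\xi)L$. Feasibility, $\mathbf{C1}$ and $\mathbf{C2}$ therefore give, for large $t$,
\begin{align}
Q&<\lfloor(1-3\xi)L\rfloor\,k,\label{eq:cross}\\
Q+\tbinom{|X|}2+|X|+|Y|&<\lfloor(1-2\xi)L\rfloor\,d_x,\label{eq:space}
\end{align}
and \eqref{eq:space} also holds with $(X,x)$ and $(Y,y)$ exchanged.

A vertex is \emph{used} if it lies in $X\cup Y$ or on a path already chosen, and \emph{free} otherwise. The \emph{load} of a cluster is its number of used vertices. Each new path will have free internal vertices and will join a pair of vertices of $X\cup Y$ that has not been joined before. Adjacent pairs in $X\times Y$ are joined by their edge.

\medskip
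\noindent\emph{Step 1: pairs across.} Fix $k$ vertex-disjoint $N(x)$--$N(y)$ paths in $R$, and call them \emph{routes}. A path from $X$ to $Y$ \emph{follows} the route $w_1\dots w_r$ if its internal vertices lie, in order, one in each of $V_{w_1},\dots,V_{w_r}$. Take a maximal family of paths joining non-adjacent pairs in $X\times Y$, such that each path follows a route and no route is followed more than $\lfloor(1-3\xi)L\rfloor$ times. All loads are then at most $\lfloor(1-2\xi)L\rfloor$.

By \eqref{eq:cross}, some route $w_1\dots w_r$ is below its limit. Let $U_i$ be the set of free vertices in $V_{w_i}$, so that $|U_i|\ge2\xi L$. Suppose that $u\in X$ has at least $\beta\xi L$ neighbours in $U_1$, and $v\in Y$ has at least $\beta\xi L$ neighbours in $U_r$. In each regular pair under consideration, any two sets of size at least $\eta L$ on opposite sides are joined by an edge. By induction on $i\ge2$, all but fewer than $\eta L$ vertices of $U_i$ can thus be reached from $u$ through $U_1,\dots,U_{i-1}$. For $i=r$ these include a neighbour of $v$. By maximality, $u$ and $v$ have already been joined. So by $\mathbf{C3}$, the pairs in $X\times Y$ that remain unjoined can be covered by $2\zeta t$ vertices.

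\medskip
\noindent\emph{Step 2: most pairs inside.} Take a maximal family of paths of length two joining pairs in $X$, with middle vertices in clusters $V_w$, $w\in N(x)$, such that all loads stay at most $\lfloor(1-2\xi)L\rfloor$. Each path of Step 1 has exactly one internal vertex in these clusters. So by \eqref{eq:space}, one of them is below its limit. Let $U$ be its set of free vertices. By maximality, every pair in $X$ with a common neighbour in $U$ has been joined.

By $\mathbf{C3}$, all but $\zeta t$ vertices $u\in X$ have at least $\beta\xi L$ neighbours in $U$. For each such $u$, applying $\mathbf{C3}$ to these neighbours shows that all but $\zeta t$ vertices of $X$ share one of them. Hence at most $2\zeta t|X|\le4\zeta t^2$ pairs in $X$ are unjoined. As $N(x)\cap N(y)=\emptyset$, we can then do the same for $Y$.

\medskip
\noindent\emph{Step 3: the remaining pairs inside.} Take a maximal family of paths of length four joining remaining pairs in $X$ or in $Y$, such that all loads stay at most $(1-\xi)L$. This uses at most $24\zeta t^2$ further vertices. Call a cluster \emph{crowded} if its load now exceeds $(1-\xi)L-2$. A crowded cluster has received at least $\xi L/2$ vertices in this step, so the number of crowded clusters is at most
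\[
\frac{48\zeta t^2}{\xi L}<\frac{t^2}{14L}\le\delta(R).
\]
We can therefore choose $w\in N(x)$ and $w'\in N(w)$ such that neither $V_w$ nor $V_{w'}$ is crowded. Let $U$ and $U'$ be their sets of free vertices, each of size at least $\xi L$.

Suppose that distinct $u,u'\in X$ both have at least $\beta\xi L/2$ neighbours in $U$. Choose disjoint sets $A,A'\subseteq U$ of neighbours of $u$ and $u'$ respectively, each of size at least $\eta L$. By regularity, some vertex of $U'$ has a neighbour in both $A$ and $A'$. This gives an admissible $u,u'$-path of length four, so by maximality $u$ and $u'$ have already been joined. By $\mathbf{C3}$, the unjoined pairs in $X$ can be covered by $\zeta t$ vertices. The same is true for $Y$.

\medskip
After discarding at most $4\zeta t$ vertices of $X\cup Y$, all remaining pairs are joined. At least $s-2t^{3/4}-4\zeta t\ge t$ vertices remain, so $H$ contains a $\TK_t$.
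\end{proof}

\subsection{The numerical inequality}\label{subsec:numerical}

\begin{proof}[Proof of Lemma~\ref{lem:numerical}]
Write $f=f_q$ and $p=1-q$, and note that $b>0.07$. We have $a<1/2$, since otherwise $\tau=1$ satisfies all three inequalities. As $f(0)=0$ and $f(1)=1/2$, we may fix $\tau\in(0,1)$ with $f(\tau)=a$. Setting $u=\tau-1/2$, we have
\begin{equation}\label{eq:f}
f(\tau)=m+\frac u2,\qquad f(1-\tau)=m-\frac u2,\qquad\text{where }m=\frac{1+2q}8+\left(\frac12-q\right)u^2\le\frac12.
\end{equation}

\medskip
\noindent\emph{Case 1: $b<f(1-\tau)$.} Let $h=2ab/(a+b)$, so that $h\ge b>0.07$. The harmonic mean is monotone, so \eqref{eq:f} gives
\[
h\le m-\frac{u^2}{4m}\le m-\frac{u^2}2\le\frac{1+2q}8.
\]
Hence $p\le\frac32-4h$, and so $ph\le\frac9{64}-4(h-\frac3{16})^2$. We claim that
\begin{equation}\label{eq:case1}
ph+\frac\lambda h\le c=\frac9{64}+\frac1{192}.
\end{equation}
If $h\le1/8$, the left-hand side is at most $1/8+\lambda/0.07<0.14$. If $h\ge3/16$, it is at most $\frac9{64}+\frac{16}3\lambda<c$. Otherwise $h=3/16-v$ with $0<v<1/16$, and convexity gives $1/h\le\frac{16}3+\frac{128}3v$. Then
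\[
\frac\lambda h-4v^2\le\frac{16}3\lambda+\frac{1024}9\lambda^2<0.00519<\frac1{192}.
\]
This proves \eqref{eq:case1}. Since $ab\ge h^2$, we get $p\le c/h-\lambda/(ab)$, which is $\mathbf{B1}$.

\medskip
\noindent\emph{Case 2: $b\ge f(1-\tau)$.} Now the third inequality must fail for $\tau$. Writing $K=q\tau(1-\tau)$, we have $\kappa<K\le f(1-\tau)\le b$ and $K\le1/4$. Moreover $f(\tau)=a\ge b\ge f(1-\tau)$, so $\tau\ge1/2$ by \eqref{eq:f}.

Denote the upper bound in $\mathbf{B2}$ by $\Phi(\kappa,b)$. It is decreasing in $\kappa$ on $(0,b]$. If $\kappa\le1/40$, then
\[
\Phi(\kappa,b)\ge\lambda\left(3200-\frac{80}{0.07}-\frac2{0.07^2}\right)>1,
\]
and $\mathbf{B2}$ holds. So assume $K>\kappa>1/40$. For $0.07\le b\le a$, the derivative of $\Phi(K,b)$ with respect to $1/b$ is
\[
\frac c2-\frac\lambda K-\frac{2\lambda}b\ge0.0729-0.0381-0.0273>0.
\]
Thus $\Phi(\kappa,b)\ge\Phi(K,b)\ge\Phi(K,a)$, and it remains to show that
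\begin{equation}\label{eq:goal}
q+\Phi(K,a)=q+\frac1{525K^2}+\frac1{Ka}\left(cK-\frac{1+K/a}{525}\right)\ge1.
\end{equation}

The identity
\[
16-\tau(1-\tau)(36+81\tau^2)=(3\tau-2)^2(9\tau^2+3\tau+4)
\]
shows that $\frac1{\tau(1-\tau)}\ge\frac94+\frac{81}{16}\tau^2$. Since $a=\tau^2/2+K$, this gives
\[
q\ge\frac94K-\frac{81}8K^2+\frac{81}8Ka.
\]
Also $a\ge\frac18+K$, so $K/a\le8K/(1+8K)\le\frac14+2K$. Therefore
\[
cK-\frac{1+K/a}{525}\ge0.142K-0.00239>0.
\]
Applying the AM--GM inequality to the two terms involving $Ka$, we find that the left-hand side of \eqref{eq:goal} is at least $\Psi(K)+1/(525K^2)$, where
\[
\Psi(K)=\frac94K-\frac{81}8K^2+\sqrt{5.75K-0.097}.
\]

The function $\Psi$ is concave on $[0.025,0.25]$. As $\Psi(0.16)>1.007$ and $\Psi(0.25)>1.087$, we are done if $K\ge0.16$. For smaller $K$, we replace $1/K^2$ by its tangent at a point $K_0$, which lies below it. The resulting lower bound
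\[
\Psi(K)+\frac{3K_0-2K}{525K_0^3}
\]
is concave, so on any interval it is enough to check it at the two ends. The values, rounded down, are as follows.
\[
\begin{array}{c|c|c|c}
\text{interval}&K_0&\text{left end}&\text{right end}\\\hline
{[0.025,\,0.08]}&0.075&1.056&1.011\\
{[0.08,\,0.09]}&0.09&1.005&1.004\\
{[0.09,\,0.10]}&0.095&1.002&1.003\\
{[0.10,\,0.12]}&0.10&1.005&1.008\\
{[0.12,\,0.16]}&0.12&1.026&1.052
\end{array}
\]
All of them exceed $1$. This proves \eqref{eq:goal}, and hence $\mathbf{B2}$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}
\setlength{\itemsep}{0pt plus 0.3ex}
\footnotesize

\bibitem{AS}
N.~Alon, J.H.~Spencer,
\newblock \emph{The Probabilistic Method}, 4th edition.
\newblock Wiley, (2016).

\bibitem{BLS}
J.~Balogh, H.~Liu, M.~Sharifzadeh,
\newblock Subdivisions of a large clique in $C_6$-free graphs.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 112, (2015), 18--35.

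\bibitem{BT}
B.~Bollob\'as, A.~Thomason,
\newblock Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs.
\newblock \emph{European Journal of Combinatorics}, 19, (1998), 883--887.

\bibitem{EH}
P.~Erd\H{o}s, A.~Hajnal,
\newblock On complete topological subgraphs of certain graphs.
\newblock \emph{Annales Universitatis Scientiarum Budapestinensis}, 7, 193--199.

\bibitem{Jung}
H.A.~Jung,
\newblock Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen.
\newblock \emph{Mathematische Annalen}, 187, (1970), 95--103.

\bibitem{KSim}
J.~Koml\'os, M.~Simonovits,
\newblock Szemer\'edi's regularity lemma and its applications in graph theory.
\newblock In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, (1996), 295--352.

\bibitem{KS1}
J.~Koml\'os, E.~Szemer\'edi,
\newblock Topological cliques in graphs.
\newblock \emph{Combinatorics, Probability and Computing}, 3, (1994), 247--256.

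\bibitem{KS2}
J.~Koml\'os, E.~Szemer\'edi,
\newblock Topological cliques in graphs II.
\newblock \emph{Combinatorics, Probability and Computing}, 5, (1996), 79--90.

\bibitem{KO}
D.~K\"uhn, D.~Osthus,
\newblock Extremal connectivity for topological cliques in bipartite graphs.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 96, (2006), 73--99.

\bibitem{LM}
H.~Liu, R.~Montgomery,
\newblock A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs.
\newblock \emph{Journal of the London Mathematical Society}, 95, (2017), 203--222.

\bibitem{LTWY}
B.~Luan, Y.~Tang, G.~Wang, D.~Yang,
\newblock Balanced subdivisions of cliques in graphs.
\newblock \emph{Combinatorica}, 43, (2023), 885--907.

\bibitem{Mader}
W.~Mader,
\newblock Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\newblock \emph{Mathematische Annalen}, 174, (1967), 265--268.

\bibitem{Mader2}
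W.~Mader,
\newblock Grad und lokaler Zusammenhang in endlichen Graphen.
\newblock \emph{Mathematische Annalen}, 205, (1973), 9--11.

\bibitem{Mont}
R.~Montgomery,
\newblock Recent progress in graph theory using expansion.
\newblock \emph{Proceedings of the International Congress of Mathematicians 2026}, Vol.~6, 179--198. arXiv:2607.26049.

\bibitem{NI}
H.~Nagamochi, T.~Ibaraki,
\newblock A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\newblock \emph{Algorithmica}, 7, (1992), 583--596.

\end{thebibliography}
\end{document}
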